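# Fault-tolerant matroid bases: a faster algorithm and a matching lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a matroid of rank $r$ by an independence oracle, we seek a cheapest set that still spans after any $k$ of its elements fail. Let $\Lambda=\binom{r+k}{k}$. The best known running time was $\Lambda^{O(kr^2)}n^{O(1)}$. We give a deterministic algorithm with running time $\Lambda^{O(r(r+k))}n^{O(1)}$, which divides the exponent by $\Theta(\min\{k,r\})$. We also prove unconditionally that a factor $\Lambda^{\Omega(r^2)}$ is necessary for every $k\ge3$, even for randomized algorithms and unit weights. Our exponent is therefore optimal up to a constant factor whenever $3\le k=O(r)$.

## 1. Introduction

Let $M$ be a matroid of rank $r$ on an $n$-element set $E$, given by an independence oracle. Each element has a nonnegative weight and a *type*, either safe or vulnerable. A set $B\subseteq E$ is *feasible* if $B\setminus\Phi$ spans $M$ for every set $\Phi$ of at most $k$ vulnerable elements. The task is to find a feasible set of minimum weight, or report that none exists.

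With unit weights and all elements vulnerable, this is the **Fault-Tolerant Basis** problem of Bentert, Fomin, Golovach and Morelle [1]. Throughout, $r,k\ge1$ and
$$\Lambda=\binom{r+k}{k}.$$
Oracle queries, and additions and comparisons of weights, take unit time.

### Previous results

The main theorem of [1] solves Fault-Tolerant Basis in time $(kr)^{O(kr^4)}n^{O(1)}$.

Kundu, Nandi and Saurabh [2] improved this bound and extended it to weights and types. Their running time is
$$2^{O\left(b\log b+br\log\binom{r+k-1}{k}\right)}n^{O(1)},\qquad b=(k+1)r.$$
For $r\ge2$, the expression in the exponent has order $kr^2\log\Lambda$. For matroids given by a linear representation, they also give an algorithm using $2^{O(kr(r+k)\log(r+1))}n^{O(1)}$ field operations. Over a fixed finite field they obtain $2^{O(kr^2+kr\log(k+2))}n^{O(1)}$.

The lower bounds in [1,2] are complexity-theoretic hardness results, such as NP-hardness and W[1]-hardness. They do not determine the order of the exponent.

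### New results

**Theorem 1.** The problem with weights and types can be solved deterministically in time
$$O(n\log n)+\Lambda^{O(r^2)}\,n+\Lambda^{O(r(r+k))},$$
using $\Lambda^{O(r^2)}n$ oracle queries.

The last term of the running time can also be written as $(k/r+r/k)^{O(kr^2)}$.

**Theorem 2.** Suppose a randomized algorithm solves the unweighted Fault-Tolerant Basis problem with error probability at most $1/3$, using at most $f(r,k)\,n^c$ independence queries in expectation. Then, for all $r\ge r_0(c)$,
$$f(r,k)\ge\Lambda^{\Omega(r^2)}\quad\text{for every }k\ge3,\qquad f(r,k)\ge2^{\Omega(r^2)}\quad\text{for }k\in\{1,2\}.$$
The implied constants are absolute. The bounds hold already for deciding whether a feasible set of size $r+k$ exists.

The table compares the logarithms of the parameter-dependent factors.

| Result | Input | Exponent | At $k=r$ |
|---|---|---|---|
| [1] | oracle, unweighted | $O(kr^4\log(kr))$ | $O(r^5\log r)$ |
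| [2] | oracle | $O(kr^2\log\Lambda)$ | $O(r^4)$ |
| [2] | linear representation | $O(kr(r+k)\log(r+1))$ | $O(r^3\log r)$ |
| **Theorem 1** | oracle | $O(r(r+k)\log\Lambda)$ | $O(r^3)$ |
| **Theorem 2** | oracle, unweighted, $k\ge3$ | $\Omega(r^2\log\Lambda)$ | $\Omega(r^3)$ |

Thus the optimal parameter dependence of the number of queries is $\Lambda^{\Theta(r^2)}$ for all $k\ge3$. The same holds for the running time when $3\le k=O(r)$.

Since $\Lambda\le(r+1)^k$, Theorem 1 also matches or improves the bound of [2] for linear matroids over arbitrary fields, and it needs no representation. The case $k=1$ of Theorem 2 says that detecting a spanning circuit requires a factor $2^{\Omega(r^2)}$.

Some gaps remain. For $k\le2$, the upper and lower exponents differ by a factor $\log r$. For $k\gg r$, we prove optimality only for the number of queries. We do not improve the bound of [2] over fixed finite fields.

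### Method and credit

Both earlier oracle algorithms shrink $E$ to a core and then try all small subsets of it. The core in [2] has $\Lambda^{O(r)}$ elements, and a solution may have $(k+1)r$ elements.

We use essentially the same core, but guess the solution in batches. Once some elements are known, the flats they span confine the next batch to short lists (Section 4). Every solution can be split into batches whose total guessing cost is that of only $O(r+k)$ core elements (Section 5). These two steps and the hard instances of Section 7 are the new ingredients.

The remaining tools come from earlier work.

- Section 2 gives versions of lemmas from [1,2].
- Section 3 generalizes the core construction of [2], replacing rank by a notion of depth. A similar rule appears in the hitting-set kernel of Fafianie and Kratsch [3].
- Section 5 uses a matroid version of the strong components of Benczúr and Karger [4], Karger's use of base packings to count small cuts [5] (see [6] for matroids), and the sampling argument of Karger, Klein and Tarjan [7].
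- Hiding a single basis from an oracle algorithm is a classical technique; see Jensen and Korte [8].

Beyond basic matroid theory [9], the only result we use without proof is the following.

**Base packing theorem** (Edmonds [10]). A matroid on $K$ has $\sigma$ pairwise disjoint bases if and only if $|K\setminus Y|\ge\sigma(\operatorname{rk}K-\operatorname{rk}Y)$ for all $Y\subseteq K$.

## 2. Preliminaries

We write $\operatorname{rk}$ for rank, $\operatorname{cl}$ for closure, and $[a]=\{1,\dots,a\}$. An empty intersection of flats is the ground set.

The function
$$\beta(x,y)=\binom{x+y}{y}=\prod_{i=1}^y\Bigl(1+\frac xi\Bigr)=\sum_i\binom xi\binom yi$$
is symmetric and nondecreasing. The product formula gives
$$\beta(cx,y)\le\beta(x,y)^c\quad\text{for positive integers }c.\tag{1}$$
The sum formula, together with $\binom xi\binom yi\le\bigl((xy)^{i/2}/i!\bigr)^2$, gives
$$1+xy\le\beta(x,y),\qquad \sum_{i\le y}\binom xi\le\beta(x,y)\le e^{2\sqrt{xy}}.\tag{2}$$

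Set
$$p=k+1,\qquad b=pr,\qquad s=r+p,\qquad m=\beta(r,p).$$
By (1) and (2), $3\le s\le b+1\le m\le\Lambda^2$. It therefore suffices to prove Theorem 1 with $m$ in place of $\Lambda$.

**Lemma 3.** A matroid of rank at most $x$ has at most $\beta(x,y)$ flats that miss at most $y$ elements.

*Proof.* Encode such a flat $G$ by scanning the elements in a fixed order, starting with $I=\emptyset$. Skip an element if it lies in $\operatorname{cl}(I)$. Otherwise, if it lies in $G$, write 1 and add it to $I$; if not, write 0. At the end, $G=\operatorname{cl}(I)$.

The word has at most $x$ ones and at most $y$ zeros. Pad it at the end to exactly $x$ ones and $y$ zeros. Replaying the scan recovers $G$ from the padded word. ∎

For $A\subseteq E$, define
$$\mathcal P(A)=\{\operatorname{cl}(Y):Y\subseteq A,\ |A\setminus Y|\le p\}.$$
Each member is the closure of its intersection with $A$. Lemma 3 applied to $M|A$ therefore gives $|\mathcal P(A)|\le m$.

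Sort $E$ by nondecreasing weight, breaking ties arbitrarily.

**Lemma 4.** If a feasible set exists, then there is an optimal set $B$ with $|B|\le b$ and the following property.

$(\star)$ If $x\in B$, and $y\notin B$ is an earlier element of the same type, then some $H\in\mathcal P(B)$ contains $y$ but not $x$.

*Proof.* Take an optimal set $B'$. For $i=1,\dots,p$, let $I_i$ be a maximal independent subset of $B'\setminus(I_1\cup\dots\cup I_{i-1})$. Put $C=\bigcup_iI_i$. Every $I_i$ spans $B'\setminus C$, and every allowed failure set $\Phi$ is disjoint from some $I_i$. Hence $C\setminus\Phi$ spans $B'\setminus\Phi$. So $C$ is optimal and $|C|\le b$.

Among optimal sets of size at most $b$, choose $B$ to minimize the sum of the positions of its elements. Suppose $x,y$ violate $(\star)$. We show that $B-x+y$ is feasible, which contradicts this choice.

Let $\Phi\subseteq B-x+y$ be an allowed failure set. If $y\in\Phi$, then $x$ is vulnerable, and $(B-x+y)\setminus\Phi=B\setminus(\Phi-y+x)$ spans.

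If $y\notin\Phi$, put $Y=(B-x)\setminus\Phi$ and $H=\operatorname{cl}(Y)\in\mathcal P(B)$. The set $Y+x$ spans. If $x\in H$, then $Y$ already spans. Otherwise $H$ has rank $r-1$, and $y\notin H$ because $(\star)$ is violated. In both cases $Y+y$ spans. ∎

Through Section 6, fix such a set $B$, if one exists, and write $\mathcal H=\mathcal P(B)$. The algorithm knows neither $B$ nor $\mathcal H$. Its running time bounds do not depend on their existence.

## 3. Depth and short lists

Let $\mathcal F$ be a family of flats and let $T$ be a flat. A *ladder in $T$* is a sequence $(F_1,y_1),\dots,(F_d,y_d)$ such that
$$F_i\in\mathcal F,\qquad y_i\in T\setminus F_i,\qquad y_j\in F_i\ \text{ whenever }i<j.$$
The *depth* $\delta_{\mathcal F}(T)$ is the maximum length of a ladder in $T$. Equivalently, it is the maximum number of steps in a chain
$$T\supsetneq T\cap F_1\supsetneq T\cap F_1\cap F_2\supsetneq\cdots\qquad(F_i\in\mathcal F).$$
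Depth is monotone in $T$ and is at most $\operatorname{rk}T$. It equals $\operatorname{rk}T$ when $\mathcal F$ contains all flats.

Define $\operatorname{List}(T,\mathcal F)$ as follows. Let $\mathcal L$ consist of $T$ and all intersections of $T$ with one or more members of $\mathcal F$. Give each $U\in\mathcal L$ the capacity $(2m)^{\delta_{\mathcal F}(U)+1}$. For each type separately, scan the elements of $T$ of that type in order. Keep an element unless this would make the number of kept elements of that type in some $U\in\mathcal L$ exceed the capacity of $U$. Output all kept elements.

**Lemma 5.** We have $|\operatorname{List}(T,\mathcal F)|\le4m\,(2m)^{\delta_{\mathcal F}(T)}$. If $\mathcal H\subseteq\mathcal F$, then $B\cap T\subseteq\operatorname{List}(T,\mathcal F)$.

*Proof.* The size bound is twice the capacity of $T$.

Suppose $x\in B\cap T$ is rejected. Then some $U\in\mathcal L$ containing $x$ already holds $(2m)^{d+1}$ earlier kept elements of the type of $x$, where $d=\delta_{\mathcal F}(U)$. By $(\star)$, each of them lies in $B$ or in some $H\in\mathcal H$ that misses $x$.

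For such an $H$, the flat $U\cap H$ belongs to $\mathcal L$. It has depth at most $d-1$, because $(H,x)$ can be prepended to any ladder in it. So it holds at most $(2m)^d$ of these elements. Thus
$$(2m)^{d+1}\le b+m(2m)^d,$$
which contradicts $b<m$. ∎

### Passing to a core

Let $W=\operatorname{List}(E,\{\text{all flats}\})$. Then $B\subseteq W$ and $|W|=m^{O(r)}$.

In this instance of the procedure, depth equals rank. A flat filled to capacity is spanned by its kept elements of the current type, since otherwise their closure would exceed its own smaller capacity. To process an element, it therefore suffices to inspect the closures of sets of at most $r$ kept elements, testing membership only for the kept elements and the new one. Hence $W$ can be computed with $m^{O(r^2)}n$ time and queries.

If $W$ does not span, report infeasibility. Otherwise, query all subsets of $W$ of size at most $r$, and **replace $M$ by $M|W$ and $E$ by $W$**. No further queries are needed. The set $B$ still satisfies $(\star)$, with $\mathcal H=\mathcal P(B)$ now computed in the restriction.

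There are now only $m^{O(r^2)}$ flats, and we list them all. Depths can be computed by dynamic programming:
$$\delta_{\mathcal F}(U)=\max\bigl(\{0\}\cup\{1+\delta_{\mathcal F}(U\cap F):F\in\mathcal F,\ U\not\subseteq F\}\bigr).$$
So each of $\mathcal P(A)$, $\delta_{\mathcal F}$ and $\operatorname{List}(T,\mathcal F)$ can be computed in time $m^{O(r^2)}$.

## 4. Guessing one batch

Guessing $a$ elements of the core directly gives $m^{O(ra)}$ possibilities. The next lemma replaces $ra$ by $r\ell+a$, where $\ell$ measures how well the known elements predict the new ones.

**Lemma 6.** Given $A\subseteq E$ and integers $0\le a\le b$ and $\ell\ge1$, one can compute, in time $m^{O(r^2+r\ell+a)}$, a family of $m^{O(r\ell+a)}$ sets of size at most $a$ with the following property. If $A\subseteq B$, then the family contains every $a$-element set $D\subseteq B$ that satisfies
$$|D\setminus\operatorname{cl}(A\cap H)|\le\ell\qquad\text{for all }H\in\mathcal H.\tag{3}$$

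*Proof.* **The procedure.** A *description* consists of:

- a sequence $G_1,\dots,G_h\in\mathcal P(A)$ with $0\le h\le r$;
- a set $\Pi_1\subseteq[a]\times[h]$ of at most $r\ell$ pairs;
- a set $\Pi_2\subseteq[a]\times\mathcal P(A)$ of at most $r\ell$ pairs.

There are at most $(m+1)^r(ar+1)^{r\ell}(am+1)^{r\ell}=m^{O(r\ell)}$ descriptions. For each one, do the following.

1. For $\nu\in[a]$, let $T_\nu$ be the intersection of all $G_i$ with $(\nu,i)\notin\Pi_1$ and all $G$ with $(\nu,G)\in\Pi_2$.
2. Let $\mathcal G'$ consist of those $G\in\mathcal P(A)$ for which $T_\nu\not\subseteq G$ holds for at most $\ell$ indices $\nu$. Let $\mathcal F'$ consist of all flats that contain a member of $\mathcal G'$.
3. If $\sum_\nu\delta_{\mathcal F'}(T_\nu)\le r\ell$, output all sets $\{z_1,\dots,z_a\}$ with $z_\nu\in\operatorname{List}(T_\nu,\mathcal F')$.

By Lemma 5, one description produces at most $(4m)^a(2m)^{r\ell}$ sets. This proves the size and time bounds.

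**Correctness.** Suppose $A\subseteq B$, and let $D=\{x_1,\dots,x_a\}\subseteq B$ satisfy (3). We construct a description that produces $D$. Put
$$\mathcal G=\{G\in\mathcal P(A):|D\setminus G|\le\ell\},$$
and let $\mathcal F$ consist of all flats that contain a member of $\mathcal G$.

For $H\in\mathcal H$ we have $|A\setminus H|\le p$, so $\operatorname{cl}(A\cap H)\in\mathcal P(A)$. This flat belongs to $\mathcal G$ by (3), and it is contained in $H$. Hence $\mathcal H\subseteq\mathcal F$.

Take a longest ladder $(F_1,y_1),\dots,(F_h,y_h)$ in $E$ with respect to $\mathcal F$. Then $h\le r$. Choose $G_i\in\mathcal G$ with $G_i\subseteq F_i$, and define
$$J_\nu=\{i\in[h]:x_\nu\notin G_i\},\qquad U_\nu=\bigcap_{i\in[h]\setminus J_\nu}G_i.$$
Each $G_i$ misses at most $\ell$ elements of $D$, so
$$\sum_\nu|J_\nu|\le r\ell.\tag{4}$$

We claim that
$$\delta_{\mathcal F}(U_\nu)\le|J_\nu|.\tag{5}$$
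Take the pairs $(F_i,y_i)$ with $i\notin J_\nu$ in their original order, and append a longest ladder in $U_\nu$. The result is a ladder in $E$, because $U_\nu\subseteq F_i$ for all $i\notin J_\nu$. Its length is $h-|J_\nu|+\delta_{\mathcal F}(U_\nu)$, and this is at most $h$. That proves (5).

Now put
$$T_\nu=\bigcap\{G\in\mathcal G:x_\nu\in G\},$$
so that $x_\nu\in T_\nu\subseteq U_\nu$. We can reach $T_\nu$ from $U_\nu$ by repeatedly intersecting with a member of $\mathcal G$ that contains $x_\nu$ and strictly shrinks the current flat. Since $\mathcal G\subseteq\mathcal F$, by (5) this takes at most $|J_\nu|$ steps.

Let $\Pi_2$ record the pairs $(\nu,G)$ used in these steps, and let $\Pi_1=\{(\nu,i):i\in J_\nu\}$. By (4), this is a valid description. Step 1 recovers the flats $T_\nu$ from it.

Step 2 then recovers $\mathcal G$. Indeed, if $G\in\mathcal G$, then $x_\nu\in G$ implies $T_\nu\subseteq G$, so $G\in\mathcal G'$. Conversely, $T_\nu\subseteq G$ always implies $x_\nu\in G$, so $\mathcal G'\subseteq\mathcal G$. Hence $\mathcal F'=\mathcal F$.

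The test in step 3 succeeds by (4), (5) and the monotonicity of depth. Since $\mathcal H\subseteq\mathcal F$, Lemma 5 gives $x_\nu\in\operatorname{List}(T_\nu,\mathcal F)$ for every $\nu$. So $D$ is output. ∎

## 5. Splitting a solution into batches

The next lemma is used only for existence, so the randomness in its proof does not enter the algorithm.

**Lemma 7.** Let $s\ge2$ be an integer, and let $N$ be a matroid of rank at most $s$ with at most $s^2$ elements. Its ground set has an ordered partition into possibly empty sets $D_1,\dots,D_u$, with $u\le s$, for which the following holds. There are positive integers $\ell_1,\dots,\ell_u$ with $\sum_i\ell_i\le400s$ such that
$$\bigl|D_i\setminus\operatorname{cl}\bigl(H\cap(D_1\cup\dots\cup D_{i-1})\bigr)\bigr|\le\ell_i$$
for every $i$ and every flat $H$ of $N$ that misses at most $s$ elements.

*Proof.* All ranks and closures in this proof are taken in $N$.

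**Step 1: subsets with many disjoint bases.** Put $K_{-1}=E(N)$. For $j\ge0$, let $K_j$ maximize $|K|-2^j\operatorname{rk}K$ over $K\subseteq K_{j-1}$. Comparing $K_j$ with $K_{j-1}$ gives
$$|K_{j-1}\setminus K_j|\le2^j(\operatorname{rk}K_{j-1}-\operatorname{rk}K_j).$$
Summing these inequalities yields
$$|E(N)\setminus K_j|\le2^js.\tag{6}$$
Comparing $K_j$ with its own subsets verifies the condition of the base packing theorem. So we can fix $2^j$ pairwise disjoint bases of $N|K_j$.

Let $\mathcal G_j$ be the family of flats of $N|K_j$ that miss at most $s$ elements of $K_j$. Put $d=\lfloor s/2^j\rfloor$. For each $G\in\mathcal G_j$, one of the fixed bases $I$ satisfies $|I\setminus G|\le d$. By (2), there are at most $2^j\beta(s,d)$ choices for $I$ and $I\cap G$.

Given these choices, $G\setminus I$ is a flat of $(N|K_j)/(I\cap G)$ that misses at most $s$ elements. This contraction has rank at most $d$, so Lemma 3 leaves at most $\beta(d,s)$ choices for $G$. Using (2) again,
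$$g_j:=\log_2|\mathcal G_j|\le j+2\log_2\beta(s,d)\le j+6s\,2^{-j/2}.\tag{7}$$

**Step 2: a random partition.** Put $A_0=E(N)$. Obtain $A_{j+1}$ from $A_j$ by keeping each element independently with probability $1/4$. Let $L_j=A_j\setminus A_{j+1}$ and $J=\lceil\log_2s\rceil$. The batches, in order, are
$$A_J,\ L_{J-1},\ \dots,\ L_0.$$
There are $J+1\le s$ of them, and the union of the batches before $L_j$ is $A_{j+1}$. Define
$$c_j=\max_H|L_j\setminus\operatorname{cl}(H\cap A_{j+1})|,$$
where $H$ ranges over the flats in the statement. We will bound the expectation of $|A_J|+\sum_{j<J}c_j$.

**Step 3: estimates for one flat.** Fix $j$. For $G\in\mathcal G_j$, define
$$
\begin{aligned}
X_G&=|A_j\cap(K_j\setminus G)|,\\
Y_G&=|(L_j\cap G)\setminus\operatorname{cl}(G\cap A_{j+1})|,\\
R_G&=\operatorname{rk}(G\cap A_{j+1})-\operatorname{rk}(G\cap A_{j+2}).
\end{aligned}
$$
Since $|K_j\setminus G|\le s$,
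$$\mathbb E\,2^{X_G}\le(1+4^{-j})^s\le2^{2s4^{-j}}.\tag{8}$$

We also claim that
$$\mathbb E\,2^{Y_G/6-R_G}\le1.\tag{9}$$
Condition on $A_j$ and $A_{j+2}$. The elements of $A_j\setminus A_{j+2}$ then lie in $A_{j+1}$ independently, each with probability $1/5$.

Scan the elements of $G\cap(A_j\setminus A_{j+2})$ in a fixed order. Maintain a set $P$, initially $G\cap A_{j+2}$. Call the current element *fresh* if it lies outside $\operatorname{cl}(P)$. Then reveal whether it lies in $A_{j+1}$, and if so, add it to $P$.

Maintain also a product, initially 1. Multiply it by $1/2$ for each fresh element in $A_{j+1}$, and by $9/8$ for each fresh element in $L_j$. Freshness is determined before the element is revealed, and
$$\tfrac15\cdot\tfrac12+\tfrac45\cdot\tfrac98=1.$$
So the final product has expectation 1. Exactly $R_G$ fresh elements lie in $A_{j+1}$, and at least $Y_G$ fresh elements lie in $L_j$. Since $9/8\ge2^{1/6}$, this proves (9).

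By Jensen's inequality, any finite family of bounded random variables $Z_G$ satisfies $\mathbb E\max_GZ_G\le\log_2\sum_G\mathbb E\,2^{Z_G}$. Hence (8) and (9) give
$$\mathbb E\max_GX_G\le g_j+2s4^{-j},\qquad \mathbb E\max_G(Y_G-6R_G)\le6g_j.\tag{10}$$

**Step 4: summing over the batches.** Put
$$\Delta_j=\operatorname{rk}(K_j\cap A_{j+1})-\operatorname{rk}(K_{j+1}\cap A_{j+2}).$$
These terms telescope, so $\sum_{j<J}\Delta_j\le s$. For $G\in\mathcal G_j$ we have $\operatorname{rk}(G\cap A_{j+1})\le\operatorname{rk}(K_j\cap A_{j+1})$ and
$$\operatorname{rk}(G\cap A_{j+2})\ge\operatorname{rk}(K_j\cap A_{j+2})-X_G\ge\operatorname{rk}(K_{j+1}\cap A_{j+2})-X_G.$$
Therefore $R_G\le\Delta_j+X_G$.

Let $H$ be a flat that misses at most $s$ elements, and put $G=H\cap K_j\in\mathcal G_j$. Split $L_j$ into its parts outside $K_j$, in $K_j\setminus G$, and in $G$. This gives
$$
\begin{aligned}
|L_j\setminus\operatorname{cl}(H\cap A_{j+1})|
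&\le|A_j\setminus K_j|+X_G+Y_G\\
&\le|A_j\setminus K_j|+7X_G+(Y_G-6R_G)+6\Delta_j.
\end{aligned}
$$
By (6) and (10),
$$\mathbb E\,c_j\le s2^{-j}+14s4^{-j}+13g_j+6\,\mathbb E\Delta_j.$$
Since $\binom J2\le2^{J-1}\le s$, inequality (7) gives $\sum_{j<J}g_j\le22s$. Also $\mathbb E|A_J|\le s^24^{-J}\le1$. Thus
$$\mathbb E\Bigl[|A_J|+\sum_{j<J}c_j\Bigr]\le1+(2+19+286+6)s\le314s.$$

Fix an outcome in which the sum is at most $314s$. Take the numbers $\ell_i$ to be $|A_J|+1,\ c_{J-1}+1,\ \dots,\ c_0+1$. Their sum is at most $315s$. ∎

## 6. Proof of Theorem 1

Sort the elements and pass to the core as in Section 3. This takes time $O(n\log n)+m^{O(r^2)}n$ and accounts for all oracle queries.

Enumerate all $u\le s$, all nonnegative integers $a_1,\dots,a_u$ with sum at most $b$, and all positive integers $\ell_1,\dots,\ell_u$ with sum at most $400s$. There are $m^{O(s)}$ such choices.

For each choice, run a branching search that starts from $A=\emptyset$. At step $i$, apply Lemma 6 to $(A,a_i,\ell_i)$. Branch over the sets $D$ it outputs, replacing $A$ by $A\cup D$. After step $u$ we have $|A|\le b$, and we test feasibility by trying the at most $2^b$ failure sets inside $A$. Return a cheapest feasible set found, or report infeasibility if there is none.

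Each search tree has at most
$$\prod_i m^{O(r\ell_i+a_i)}=m^{O(rs+b)}=m^{O(r(r+k))}$$
nodes on each level. The work per node is also $m^{O(r(r+k))}$. Since $m\le\Lambda^2$, the claimed running time follows.

For correctness, suppose a feasible set exists. Apply Lemma 7 to $N=M|B$, which has rank $r\le s$ and at most $b\le s^2$ elements. For each $H\in\mathcal H$, the set $H\cap B$ is a flat of $N$ that misses at most $p\le s$ elements. So each batch $D_i$ satisfies (3) with $A=D_1\cup\dots\cup D_{i-1}$ and $\ell=\ell_i$.

Consider the search with these numbers $\ell_i$ and with $a_i=|D_i|$. By Lemma 6, it has a branch that chooses $D_1,\dots,D_u$ in turn. That branch finds the optimal set $B$. ∎

## 7. Proof of Theorem 2

In this section all elements are vulnerable and have weight 1. Every feasible set then has at least $r+k$ elements. A set of exactly that size is feasible if and only if all its $r$-subsets are bases.

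Assume $r\ge72$ and put $t=\lfloor r/6\rfloor\ge12$. Let
$$q=2\quad\text{if }k\le2,\qquad q=\lceil\Lambda^{1/12}\rceil\quad\text{if }k\ge3,$$
and let $\Sigma=\{0,\dots,q-1\}$.

Our matroids contain an element $x_{i,a}$ for each $i\in[t]$ and $a=(a_1,\dots,a_t)\in\Sigma^t$. A *transversal* is a set $X=\{x_{1,a^1},\dots,x_{t,a^t}\}$. It is *balanced* if
$$\sum_{i=1}^ta^i_j\equiv0\pmod q\qquad\text{for every }j\in[t].$$
There are $q^{t(t-1)}$ balanced transversals. Any two of them differ in at least two positions $i$.

**Proposition 8.** There are a matroid $M_0$ and matroids $M_X$, one for each balanced transversal $X$, with the following properties. All have rank $r$ and the same ground set of size $tq^t+r+k-t$, and:

1. $M_0$ has no feasible set of size $r+k$, while every $M_X$ has one.
2. For each query set, at most one $M_X$ answers differently from $M_0$.

*Proof of Theorem 2 from Proposition 8.* With the same random bits, the algorithm behaves identically on $M_0$ and $M_X$ until it makes a query that distinguishes them. Its probabilities of reporting a solution of size $r+k$ on these two inputs differ by at least $1/3$. So on input $M_0$, it makes such a query with probability at least $1/3$, for each $X$. By property 2, its expected number of queries on $M_0$ is at least $q^{t(t-1)}/3$.

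For $k\ge3$ we have $r+k\le\Lambda\le q^{12}\le q^t$. For $k\le2$ we have $r+k\le6t+7\le q^t$. Thus $n\le(t+1)q^t\le q^{2t}$, and
$$f(r,k)\ge\tfrac13\,q^{t(t-1-2c)}\ge q^{t^2/2}$$
once $r$ is large enough in terms of $c$. The choice of $q$ gives both bounds. ∎

To prove the proposition, we use a variant of the standard construction of paving matroids.

**Lemma 9.** Let $L$ be a matroid of rank at least $d\ge2$. Let $\mathcal Q$ be a family of proper subsets of $E(L)$ such that:

- (a) if $I\subseteq Q\in\mathcal Q$ is independent and $|I|=d-1$, then $\operatorname{cl}_L(I)\subseteq Q$;
- (b) $\operatorname{rk}_L(Q\cap Q')\le d-2$ for all distinct $Q,Q'\in\mathcal Q$.

Then there is a matroid $L[\mathcal Q]$ of rank $d$ whose independent sets are the $L$-independent sets of size less than $d$, together with the $L$-independent $d$-sets contained in no member of $\mathcal Q$.

*Proof.* The family is closed under taking subsets. Augmentation is inherited from $L$, except when the smaller set $I$ has size $d-1$ and the larger set $I'$ has size $d$.

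By (b), at most one member of $\mathcal Q$ contains $I$. If none does, augment $I$ from $I'$ in $L$. If $Q$ does, choose $y\in I'\setminus Q$. Then $I+y$ is $L$-independent by (a), and it lies in no member of $\mathcal Q$.

The same argument, choosing $y$ from $E(L)$, extends every independent $(d-1)$-set. So the rank is $d$. ∎

### 7.1 Proof of Proposition 8 for $k\ge2$

**A linear matroid.** Put $\rho=3t+2$, so that $\rho+1\le r$. Work in $\mathbb Q^\rho$ with a basis
$$u_1,\dots,u_t,\quad e_0,\dots,e_t,\quad e'_0,\dots,e'_t.$$
A star denotes the corresponding coordinate functional. For $a\in\Sigma^t$, define an extra coordinate $a_0=\sum_{j=1}^ta_jq^{j-1}$, which determines $a$. Set
$$x_{i,a}=u_i+\sum_{j=0}^ta_j(e_j+e'_j).$$
Let $N$ be the matroid formed by these vectors and the set $Z=\{e_j,e'_j:0\le j\le t\}$. It has rank $\rho$. Its bases containing $Z$ are exactly the sets $X\cup Z$ with $X$ a transversal.

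We use two kinds of flats of $N$, for $0\le j\le t$ and $v\in\mathbb Z^t$:
$$P_j=E(N)\setminus\{e_j,e'_j\},\qquad H_{j,v}=(Z-e_j)\cup\{x_{i,a}:a_j=v_i\}.$$
They are the zero sets of $e_j^*-(e'_j)^*$ and $e_j^*-\sum_iv_iu_i^*$, respectively. No two of these functionals are proportional. Hence:

- (i) The flats defined by two different functionals intersect in rank at most $\rho-2$.

If $v_i\ne v'_i$, then $u_i^*$ vanishes on $H_{j,v}\cap H_{j,v'}$. Two such positions, together with the functional defining $H_{j,v}$, give three linearly independent functionals that vanish there. Hence:

- (ii) If $v$ and $v'$ differ in at least two positions, then $H_{j,v}\cap H_{j,v'}$ has rank at most $\rho-3$.

**Classes of flats.** Form the following $tq+2$ classes.

- (A) For each $0\le j\le t$, the class $\{P_j\}$.
- (B) For each $j\in[t]$ and each nonzero residue $\gamma$ modulo $q$, the class $\{H_{j,v}:v\in\Sigma^t,\ \sum_iv_i\equiv\gamma\}$.
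- (C) One class containing, for each balanced transversal $X$, the flat $H_{0,(a^1_0,\dots,a^t_0)}=X\cup(Z-e_0)$.

Statement (ii) applies to any two members of the same class.

**Labels.** Let $R$ be a set of $r+k-\rho$ new elements. Assign to each class a different $(k-1)$-subset of $R$, called its *label*.

We check that there are enough labels. Their number is $\Gamma=\beta(h,k-1)$, where $h=r-3t-1\ge\max\{3t-1,r/3\}$. If $k=2$, then $\Gamma=h+1\ge3t\ge tq+2$.

If $k\ge3$, then $\Gamma\ge\binom{h+2}2\ge4t^2$. Moreover, (1) gives $\Lambda\le\beta(3h,2(k-1))\le\Gamma^6$, so $q\le\sqrt\Gamma+1$. Therefore
$$tq+2\le\tfrac12\sqrt\Gamma(\sqrt\Gamma+1)+2\le\Gamma.$$

**The hard matroids.** Let $L$ be the direct sum of $N$ and the free matroid on $R$. It has rank $r+k$ and $tq^t+r+k-t$ elements. For each flat $H$ in a class with label $S$, put the set
$$H\cup(R\setminus S)$$
into $\mathcal Q$. These sets are proper flats of $L$, so condition (a) of Lemma 9 holds with $d=r$.

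By (ii), two sets from the same class intersect in rank at most
$$(\rho-3)+|R|-(k-1)=r-2.$$
Two different labels have a union of size at least $k$. So by (i), two sets from different classes intersect in rank at most
$$(\rho-2)+|R|-k=r-2.$$
Thus condition (b) holds too.

For a balanced transversal $X$, let $Q_X\in\mathcal Q$ be the corresponding set from class (C). Define
$$M_0=L[\mathcal Q],\qquad M_X=L[\mathcal Q\setminus\{Q_X\}].$$
We have $|Q_X|=(\rho-1)+|R|-(k-1)=r$. So $M_0$ and $M_X$ differ only on the query $Q_X$. This proves property 2.

**Feasible sets of size $r+k$.** Let $B$ be such a set in one of these matroids. All its $r$-subsets are independent in $L$, and every circuit of $L$ has at most $\rho+1\le r$ elements. Hence $B$ is independent in $L$, and so it is a basis of $L$. Thus $B=B_0\cup R$ for a basis $B_0$ of $N$.

A set of this form is feasible exactly when $|B\setminus Q|\ge k+1$ for every $Q$ used in defining the matroid. Labels have size $k-1$, so this condition says
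$$|B_0\setminus H|\ge2\qquad\text{for every flat }H\text{ used}.$$

The conditions from (A) say that $Z\subseteq B_0$. So $B_0=X'\cup Z$ for a transversal $X'=\{x_{i,a^i}:i\in[t]\}$. For such a set,
$$B_0\setminus H_{j,v}=\{e_j\}\cup\{x_{i,a^i}:a^i_j\ne v_i\}.$$
The condition for $H_{j,v}$ therefore fails exactly when $v=(a^1_j,\dots,a^t_j)$.

It follows that the conditions from (B) say that $X'$ is balanced, and the condition from $Q_X$ says that $X'\ne X$. Hence $M_0$ has no feasible set of size $r+k$, while $X\cup Z\cup R$ is one in $M_X$. This proves property 1. ∎

### 7.2 Proof of Proposition 8 for $k=1$

Here $q=2$, and the feasible sets of size $r+1$ are exactly the circuits of that size.

**A linear matroid.** Work over the field of rational functions over $\mathbb F_2$ in independent indeterminates $\xi_{i,a}$. Take a space of dimension $d=2t+1$ with basis $u_1,\dots,u_t,e_0,\dots,e_t$. Let $L$ be the matroid formed by $Z=\{e_0,\dots,e_t\}$ and the vectors
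$$x_{i,a}=u_i+\xi_{i,a}e_0+\sum_{j=1}^ta_je_j,\qquad z=\sum_{i=1}^tu_i+\sum_{j=1}^te_j.$$

Suppose $C\supseteq Z$ is a circuit of $L$ of size $d+1$. Then $C\setminus Z$ is a circuit of size $t+1\ge3$ in $L/Z$, so it contains no parallel pair. The contraction has exactly $t+1$ parallel classes. Hence $C=X\cup Z\cup\{z\}$ for a transversal $X$.

Up to scaling, the unique linear dependency on a set of this form is
$$z+\sum_{x\in X}x+\theta_Xe_0+\sum_{j=1}^t\Bigl(1+\sum_ia^i_j\Bigr)e_j=0,\qquad\theta_X=\sum_i\xi_{i,a^i}\ne0.$$
So the set is a circuit exactly when $X$ is balanced.

**Hiding a basis.** For balanced $X$, put $Q_X=X\cup(Z-e_0)\cup\{z\}$. This is a basis of $L$, and
$$e_0=\theta_X^{-1}\sum_{y\in Q_X}y.$$
Every other element outside $Q_X$ has the form
$$x_{i,a}=x_{i,a^i}+\sum_{j=1}^t(a_j+a^i_j)e_j+(\xi_{i,a}+\xi_{i,a^i})e_0,\qquad a\ne a^i.$$
Each of its coordinates in the basis $Q_X$ equals $\gamma$ or $\gamma+1$, where $\gamma=(\xi_{i,a}+\xi_{i,a^i})/\theta_X$. We have $\gamma\notin\{0,1\}$, because $\xi_{i,a}$ occurs in the numerator but not in $\theta_X$.

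Thus no element outside $Q_X$ is spanned by a proper subset of $Q_X$. This is condition (a) of Lemma 9 for $\mathcal Q=\{Q_X:X\text{ balanced}\}$. Condition (b) holds because distinct balanced transversals differ in at least two positions.

Let $M'_0=L[\mathcal Q]$ and $M'_X=L[\mathcal Q\setminus\{Q_X\}]$. These matroids have rank $d$ and differ only on the query $Q_X$. In each of them, the circuits of size $d+1$ are those circuits of $L$ of that size which contain no member of the family used. So $M'_0$ has no circuit of size $d+1$ containing $Z$, while $Q_X+e_0$ is one in $M'_X$.

**Forcing $Z$.** Obtain $M_0$ and $M_X$ from $M'_0$ and $M'_X$ by replacing each $e_j$ with a set $Z_j$ of at least two elements in series. Choose the sizes so that $\sum_j(|Z_j|-1)=r-d$, which is possible because $r\ge3t+2$. The new matroids have rank $r$ and $t2^t+r+1-t$ elements.

Their circuits are the old circuits with each $e_j$ replaced by $Z_j$. Hence a circuit of size $r+1$ exists exactly when there was an old circuit of size $d+1$ containing $Z$. This proves property 1.

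A set $I$ is independent in a new matroid exactly when
$$\Bigl(I\setminus\bigcup_jZ_j\Bigr)\cup\{e_j:Z_j\subseteq I\}$$
is independent in the old one. This set equals $Q_X$ for at most one $X$, which proves property 2. ∎
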